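\documentclass[11pt,a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\BG}{\textup{BG}}
\newcommand{\bg}{\textup{bg}}
\newcommand{\D}{\mathcal{D}}

\title{On self-Mullineux partitions and diagonal hook-lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Bernal gives a bijection, by means of the BG-symbol, between the self-conjugate partitions with no diagonal hook-length divisible by $p$ and the fixed points of the Mullineux map. We give a short proof of this theorem. On diagonal hook-lengths, each step in the construction of the symbol comes from a permutation of the finite sets of integers whose inverse is its own mirror image. This symmetry shows both that the symbol is injective and which symbols occur.
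\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime. In characteristic zero, tensoring an irreducible representation of the symmetric group $\Sn$ with the sign conjugates the partition that labels it, and the self-conjugate partitions label the representations that split over the alternating group. In characteristic $p$ the labels are the $p$-regular partitions, and the role of conjugation passes to an involution $m$. This was conjectured by G.~Mullineux, who constructed $m$ in \cite{mullineux}, and proved by B.~Ford and A.~Kleshchev in \cite{fordkleshchev}. The fixed points of $m$ are the \emph{self-Mullineux} partitions.

In \cite{andrewsolsson}, G.~Andrews and J.~Olsson deduced from a general partition identity that there are as many self-Mullineux partitions of $n$ as partitions of $n$ into distinct odd parts not divisible by $p$. Combinatorial proofs of the identity were given by C.~Bessenrodt in \cite{bessenrodt} and by S.~Corteel and J.~Lovejoy in \cite{corteellovejoy}, and D.~Hemmer counted the fixed points for an arbitrary modulus in \cite{hemmer}. Reading the distinct odd parts as diagonal hook-lengths, one obtains a family of self-conjugate partitions, the \emph{BG-partitions}. In \cite{bernal}, A.~Bernal attached a symbol to each self-conjugate partition, and proved that the symbols of the BG-partitions are exactly the Mullineux symbols of the self-Mullineux partitions, each obtained once. The resulting bijection differs from that of Bessenrodt.

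The proof in \cite{bernal}, which is the only one we know, is carried out on Young diagrams. It describes node by node how to add a symmetrized rim, and shows by two case analyses that adding and removing such a rim respect the BG-condition. It then obtains the inequalities between consecutive columns of the symbol by applying Mullineux's theorem to auxiliary $p$-regular partitions, in four cases with further subcases.

Here we prove the same theorem by working with the set of diagonal hook-lengths. Removing a symmetrized rim subtracts $2p$ from certain elements of this set, chosen greedily from the top, so the BG-condition is visibly preserved. The same rule applied from the bottom undoes the subtraction. The two rules choose the same number of elements, and this equality gives the required inequalities. The only result we quote is Mullineux's description of his symbols, on which the definition of $m$ rests, and we apply it only to the self-Mullineux partitions. We do not assume that the two families are equinumerous; in fact the argument reproves the Andrews--Olsson identity (Remark \ref{rem:AO}).

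Several ingredients come from earlier work. Lemma \ref{lem:fixed} is due to Andrews and Olsson. The description of ordinary $p$-rim removal by moves of beads on an abacus is known, see M.~Fayers \cite[\S 6]{fayers}, and our leaders are chosen by the same rule as the leading beads of P.~Turek \cite[Definition 3.1]{turek}. Rebuilding a partition one rim at a time, each rim being specified by a residue, is the scheme of \cite[Lemma 3.11]{bernal}, which follows \cite[2.1]{mullineux}. Our contribution is to apply the bead moves to diagonal hook-lengths and to derive the theorem from their mirror symmetry (Lemmas \ref{lem:mirror} and \ref{lem:ineq}).

Section \ref{sec:prelim} recalls the Mullineux map and describes the symbols of its fixed points. Bernal's theorem is stated and proved in Section \ref{sec:main}. In Section \ref{sec:inverse} we read off from the proof a formula for the inverse bijection.

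\section{Preliminaries: Mullineux symbols}\label{sec:prelim}

We identify a partition $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$ with its Young diagram, the set of \emph{nodes} $(i,j)$ with $i\geq1$ and $1\leq j\leq\lambda_i$, and write $|\lambda|$ for its size. It is \emph{self-conjugate} if the diagram is stable under $(i,j)\mapsto(j,i)$, and \emph{$p$-regular} if no non-zero part occurs $p$ times or more.

The \emph{rim} of $\lambda$ consists of the nodes $(i,j)\in\lambda$ with $(i+1,j+1)\notin\lambda$. We traverse it from the end of the first row, each step going left or down. Its first $p$ nodes form a \emph{$p$-segment}. If a segment stops in row $i$ and this is not the last row, the next segment consists of $p$ consecutive rim nodes starting at the end of row $i+1$. The last segment is shorter if the rim runs out. The union of the segments is the \emph{$p$-rim}.

Let $\lambda$ be $p$-regular. Removing $p$-rims repeatedly gives non-empty partitions $\lambda=\lambda^{(0)},\ldots,\lambda^{(l)}$ and then the empty one. If $\lambda^{(i)}$ has $r_i$ rows and its $p$-rim has $a_i$ nodes, the \emph{Mullineux symbol} of $\lambda$ is
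\begin{equation}\label{eq:symbol}
G_p(\lambda)=\begin{pmatrix}a_0&a_1&\cdots&a_l\\ r_0&r_1&\cdots&r_l\end{pmatrix}.
\end{equation}
Its first row has sum $|\lambda|$. The empty partition has the empty symbol. For any array of this shape we put $a_{l+1}=r_{l+1}=0$, and we let $\varepsilon_i$ be $0$ if $p\mid a_i$ and $1$ otherwise.

\begin{proposition}[{\cite[3.6]{mullineux}, see also \cite[\S 5]{andrewsolsson}}]\label{prop:mullineux}
The map $G_p$ is injective on $p$-regular partitions. Its image consists of the arrays of positive integers such that, for $0\leq i\leq l$,
\begin{align}
0&\leq r_i-r_{i+1}-\varepsilon_i<p,\label{eq:M1}\\
0&\leq (a_i-a_{i+1})-(r_i-r_{i+1})-\varepsilon_{i+1}<p.\label{eq:M2}
\end{align}
\end{proposition}

By definition, $m(\lambda)$ is the $p$-regular partition whose symbol is obtained from \eqref{eq:symbol} by replacing each $r_i$ with $a_i+\varepsilon_i-r_i$. We write $M_p$ for the set of fixed points of $m$, $M_p^n$ for those of size $n$, and $\mathcal{M}_p=G_p(M_p)$. From now on,
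\[
N=2p,\qquad R=\{1,3,\ldots,2p-1\}\setminus\{p\},\qquad
\delta(a)=\begin{cases}0&\text{if }N\mid a,\\ 1&\text{otherwise,}\end{cases}
\]
and the \emph{residue} of an integer is its remainder modulo $N$, taken in $\{0,\ldots,N-1\}$.

\begin{definition}
A sequence $(a_0,\ldots,a_l)$ of positive integers, possibly empty, is \emph{admissible} if its terms have residues in $R\cup\{0\}$ and, with $a_{l+1}=0$,
\begin{equation}\label{eq:adm}
0\leq a_i-a_{i+1}-\delta(a_i)<N\qquad\text{for }0\leq i\leq l.
\end{equation}
\end{definition}

\begin{lemma}[{cf.\ \cite[Proposition 1]{andrewsolsson}}]\label{lem:fixed}
The set $\mathcal{M}_p$ consists of the arrays whose first row $(a_0,\ldots,a_l)$ is admissible and whose second row is given by $r_i=\lceil a_i/2\rceil$.
\end{lemma}

\begin{proof}
A Mullineux symbol belongs to $\mathcal{M}_p$ if and only if $a_i=2r_i-\varepsilon_i$ for all $i$. This equation says that $r_i=\lceil a_i/2\rceil$ and that $a_i$ is even exactly when $p\mid a_i$. The latter means that the residue of $a_i$ lies in $R\cup\{0\}$. For an array with these properties we have $\varepsilon_i=\delta(a_i)$ and, putting $d_i=r_i-r_{i+1}-\varepsilon_i$,
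\[
a_i-a_{i+1}-\varepsilon_i=2d_i+\varepsilon_{i+1}.
\]
Hence each of \eqref{eq:M1}, \eqref{eq:M2} and \eqref{eq:adm} is equivalent to $0\leq d_i<p$.
\end{proof}

\section{From diagonal hooks to self-Mullineux partitions}\label{sec:main}

A self-conjugate partition $\lambda$ with $k$ nodes on the diagonal has \emph{diagonal hook-lengths} $h_i=2(\lambda_i-i)+1$ for $1\leq i\leq k$. The map
\[
\lambda\longmapsto H(\lambda)=\{h_1>\cdots>h_k\}
\]
is the usual bijection from self-conjugate partitions to finite sets of odd positive integers, and $H(\lambda)$ has sum $|\lambda|$.

\begin{definition}
A self-conjugate partition is a \emph{BG-partition} if $p$ divides none of the $h_i$. We write $\BG_p$ for the set of these partitions and $\BG_p^n$ for those of size $n$.
\end{definition}

Thus $H$ identifies $\BG_p$ with the collection $\D$ of finite sets of positive integers with residues in $R$.

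\subsection{BG-symbol and leaders}

We first recall the construction of \cite{bernal}. Let $\lambda$ be self-conjugate and let $U_\lambda$ be the set of nodes $(i,j)$ of its $p$-rim with $i\leq j$. The \emph{$p$-rim*} of $\lambda$ is the union of $U_\lambda$ and its reflection in the diagonal. Removing $p$-rims* repeatedly gives non-empty self-conjugate partitions $\lambda=\lambda^{(0)*},\ldots,\lambda^{(l)*}$ and then the empty one. The \emph{BG-symbol} of $\lambda$ is
\[
\bg_p(\lambda)=\begin{pmatrix}a^*_0&a^*_1&\cdots&a^*_l\\ r^*_0&r^*_1&\cdots&r^*_l\end{pmatrix},
\]
where $a_i^*$ is the size of the $p$-rim* of $\lambda^{(i)*}$ and $r_i^*=\#U_{\lambda^{(i)*}}$. A rim has only one diagonal node, so $a_i^*$ is $2r_i^*$ or $2r_i^*-1$. In other words,
\begin{equation}\label{eq:half}
r_i^*=\lceil a_i^*/2\rceil.
\end{equation}

We now introduce the corresponding operation on sets.

\begin{definition}
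Let $X\subset\Z$ be finite. Its \emph{leaders} are $b_1=\max X$ and
\[
b_{j+1}=\max\{x\in X\mid x\leq b_j-N\},
\]
for as long as these exist. Let $t(X)$ be the number of leaders, and let $\sigma(X)$ be the set obtained from $X$ by subtracting $N$ from all the leaders simultaneously. If $X$ consists of positive integers, put
\[
\partial X=\sigma(X)\cap\Z_{>0},\qquad a(X)=\sum_{j=1}^{t(X)}\min(b_j,N).
\]
\end{definition}

The intervals $[b_j-N,b_j)$ are disjoint, and each non-leader lies in the interior of one of them. So no two elements merge under $\sigma$, and $a(X)$ is the sum of $X$ minus the sum of $\partial X$. Since $a(X)>0$ unless $X=\emptyset$, iterating $\partial$ leads to the empty set. We define
\[
\Phi(X)=\bigl(a(X),a(\partial X),\ldots,a(\partial^lX)\bigr),
\]
where $\partial^lX$ is the last non-empty iterate; $\Phi(\emptyset)$ is the empty sequence.

\begin{lemma}\label{lem:rim}
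Let $\lambda\neq\emptyset$ be self-conjugate. Removing its $p$-rim* leaves the self-conjugate partition whose set of diagonal hook-lengths is $\partial H(\lambda)$. Consequently, the first row of $\bg_p(\lambda)$ is $\Phi(H(\lambda))$.
\end{lemma}

\begin{proof}
Give the node $(i,j)$ the label $2(j-i)+1$, and consider only the nodes with positive label, which are those on or above the diagonal. Row $i\leq k$ carries the labels $1,3,\ldots,h_i$. Along the rim the label drops by $2$ at each step, so the rim nodes of row $i$ are those with label in $(h_{i+1},h_i]$, where $h_{k+1}=0$. A $p$-segment starting at label $b$ covers the labels in $(b-N,b]$, and the next segment starts at the first row end beyond it. Hence the segments that meet $U_\lambda$ start exactly at the leaders of $H(\lambda)$.

Let $b$ be a leader and let $b=h_i>\cdots>h_j$ be the elements of $H(\lambda)$ in $(b-N,b]$. Once its segment is removed, the rows $i,\ldots,j$ end at the labels
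\[
h_{i+1},\ \ldots,\ h_j,\ b-N,
\]
except that if $b<N$, then $j=k$ and row $k$ keeps no positive label. So the row ends, read downwards, become the elements of $\partial H(\lambda)$ in decreasing order. As the remaining diagram is symmetric, this proves the first assertion. Comparing sizes gives $a_0^*=a(H(\lambda))$, and the second assertion follows by iteration.
\end{proof}

\begin{example}
Take $p=3$ and $\lambda=(6,5^2,3^2,1)$, so that $N=6$. With leaders underlined, the iterates of $H(\lambda)$ under $\partial$ are
\[
\{\underline{11},7,\underline{5}\}\longmapsto\{\underline{7},5\}\longmapsto\{\underline{5},1\}\longmapsto\{\underline{1}\}\longmapsto\emptyset,
\qquad\text{so}\qquad
\bg_3(\lambda)=\begin{pmatrix}11&6&5&1\\6&3&3&1\end{pmatrix}.
\]
\end{example}

What is left is a statement about sets of integers, which we prove in Section \ref{subsec:proof}.

\begin{proposition}\label{prop:phi}
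The map $\Phi$ is a bijection from $\D$ onto the set of admissible sequences.
\end{proposition}

\begin{theorem}[{Bernal \cite[Theorem 3.15]{bernal}}]\label{th:main}
The map $\bg_p$ is injective on $\BG_p$, and
\[
\bg_p(\BG_p)=\mathcal{M}_p.
\]
Thus $G_p^{-1}\circ\bg_p$ is a bijection from $\BG_p$ onto $M_p$. It maps $\BG_p^n$ onto $M_p^n$ for every $n\geq0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:rim}, Proposition \ref{prop:phi} and \eqref{eq:half}, $\bg_p$ is a bijection from $\BG_p$ onto the set of arrays described in Lemma \ref{lem:fixed}. For both symbols, the sum of the first row is the size of the partition.
\end{proof}

\subsection{Proof of the proposition}\label{subsec:proof}

Let $\tau(X)=-\sigma(-X)$ be the mirror image of $\sigma$. It selects the least element of $X$, then the least element exceeding it by at least $N$, and so on, and adds $N$ to the selected elements.

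\begin{lemma}\label{lem:mirror}
On finite subsets of $\Z$, the maps $\sigma$ and $\tau$ are mutually inverse. Moreover $t(\sigma(X))=t(X)$.
\end{lemma}

\begin{proof}
Let $b_1,\ldots,b_t$ be the leaders of $X$. The disjoint intervals $[b_j-N,b_j)$ cover $\sigma(X)$, and their left endpoints belong to $\sigma(X)$. So these endpoints are exactly the elements of $\sigma(X)$ selected by $\tau$, and $\tau(\sigma(X))=X$. Changing signs gives $\sigma(\tau(X))=X$.

For the last claim we use the standard comparison between packing and covering. Each of the $t$ intervals above contains at most one leader of $\sigma(X)$, so $t(\sigma(X))\leq t$. The intervals $(c-N,c]$, with $c$ a leader of $\sigma(X)$, also cover $\sigma(X)$, and each contains at most one of the $t$ points $b_j-N$. So $t\leq t(\sigma(X))$.
\end{proof}

Let $X\in\D$. Since $\sigma$ preserves residues, $\partial X\in\D$. No leader of $X$ equals $N$, and at most one is less than $N$. Therefore, if we write
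\[
a(X)=qN+s,\qquad 0\leq s<N,
\]
then $q$ is the number of leaders greater than $N$, and $s$ is the leader less than $N$, or $0$ if there is none. In particular $s\in R\cup\{0\}$, $t(X)=\lceil a(X)/N\rceil$, and
\begin{equation}\label{eq:split}
\sigma(X)=\partial X\cup E_s,\qquad\text{where } E_0=\emptyset \text{ and } E_s=\{s-N\}\text{ for }s>0.
\end{equation}

\begin{lemma}\label{lem:ineq}
For $X\in\D$ we have $0\leq a(X)-a(\partial X)-\delta(a(X))<N$.
\end{lemma}

\begin{proof}
Put $Y=\partial X$, and write $a(X)=qN+s$ and $a(Y)=q'N+s'$ as above. By Lemma \ref{lem:mirror}, $t(X)=t(Y\cup E_s)$. If $s=0$, this reads $q=\lceil a(Y)/N\rceil$, which is the claim.

Let $s>0$, so that $t(X)=q+1$. The leaders of $Y\cup\{s-N\}$ are those of $Y$, followed by $s-N$ unless $0<s'<s$. Their number is therefore $q'+1$ if $s'<s$, and $q'+2$ if $s'\geq s$. Accordingly, $a(X)-a(Y)$ equals $s-s'$ or $N+s-s'$, and so lies in $[1,N]$.
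\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:phi}]
For $X\in\D$ the terms of $\Phi(X)$ have residues in $R\cup\{0\}$, so $\Phi(X)$ is admissible by Lemma \ref{lem:ineq}. We show by induction on the number of terms that an admissible sequence has exactly one preimage. The empty sequence comes only from $\emptyset$.

Let $(a_0,\ldots,a_l)$ be admissible, let $s$ be the residue of $a_0$, and let $Y\in\D$ be the unique preimage of $(a_1,\ldots,a_l)$. By \eqref{eq:split}, a preimage $X$ of $(a_0,\ldots,a_l)$ must satisfy $\sigma(X)=Y\cup E_s$. By Lemma \ref{lem:mirror}, this equation has the unique solution
\begin{equation}\label{eq:inverse}
X=\tau(Y\cup E_s).
\end{equation}
This set lies in $\D$, because $\tau$ preserves residues, lowers no element and raises the least element by $N$. Comparing $\sigma(X)=Y\cup E_s$ with \eqref{eq:split} shows that $\partial X=Y$ and that $a(X)$ has residue $s$. Now $a(X)$ and $a_0$ are congruent modulo $N$, and by Lemma \ref{lem:ineq} and \eqref{eq:adm} both lie among the $N$ consecutive integers starting at $a_1+\delta(s)$. Hence $a(X)=a_0$ and $\Phi(X)=(a_0,\ldots,a_l)$.
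\end{proof}

\begin{remark}\label{rem:AO}
The proof of Proposition \ref{prop:phi} applies unchanged to any $N\geq2$ and any $R\subseteq\{1,\ldots,N-1\}$. Since $\Phi$ preserves sums, the partitions of $n$ into distinct parts with residues in $R$ are in bijection with the admissible sequences of sum $n$. The equality of their numbers is the Andrews--Olsson identity \cite[Theorem 2]{andrewsolsson}. Taking $N=2p$ and letting $R$ consist of all the odd residues, we also recover the injectivity of $\bg_p$ on all self-conjugate partitions \cite[Proposition 3.13]{bernal}, together with a description of its image.
\end{remark}

\section{From self-Mullineux partitions to diagonal hooks}\label{sec:inverse}

Formula \eqref{eq:inverse} computes the inverse of the bijection in Theorem \ref{th:main}. Let $\mu\in M_p$, and let $s_0,\ldots,s_l$ be the residues of the entries in the first row of $G_p(\mu)$. Put
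\[
X_{l+1}=\emptyset,\qquad X_i=\tau(X_{i+1}\cup E_{s_i})\quad\text{for }i=l,\ldots,0.
\]
Then $X_0$ is the set of diagonal hook-lengths of the BG-partition corresponding to $\mu$.

\begin{example}
Take $p=5$ and $\mu=(7,6,3,2^2)$. Then
\[
G_5(\mu)=\begin{pmatrix}10&7&3\\5&4&2\end{pmatrix},
\]
and the residues modulo $10$ are $0,7,3$. We find
\[
X_2=\tau(\{-7\})=\{3\},\qquad X_1=\tau(\{3,-3\})=\{7,3\},\qquad X_0=\tau(\{7,3\})=\{13,7\}.
\]
The self-conjugate partition with diagonal hook-lengths $13$ and $7$ is $(7,5,2^3,1^2)$, in agreement with \cite[Remark 3.17]{bernal}.
\end{example}

\begin{thebibliography}{Hem24}

\bibitem[AO91]{andrewsolsson}
G.~E. Andrews and J.~B. Olsson.
\newblock Partition identities with an application to group representation theory.
\newblock {\em J. Reine Angew. Math.}, 413:198--212, 1991.

\bibitem[Ber21]{bernal}
A.~Bernal.
\newblock On self-Mullineux and self-conjugate partitions.
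\newblock {\em Electron. J. Combin.}, 28(1):P1.57, 2021.
\newblock Statements are numbered as in arXiv:1911.06735.

\bibitem[Bes91]{bessenrodt}
C.~Bessenrodt.
\newblock A combinatorial proof of a refinement of the Andrews--Olsson partition identity.
\newblock {\em European J. Combin.}, 12:271--276, 1991.

\bibitem[CL06]{corteellovejoy}
S.~Corteel and J.~Lovejoy.
\newblock An iterative-bijective approach to generalizations of Schur's theorem.
\newblock {\em European J. Combin.}, 27:496--512, 2006.

\bibitem[Fay09]{fayers}
M.~Fayers.
\newblock General runner removal and the Mullineux map.
\newblock {\em J. Algebra}, 322:4331--4367, 2009. arXiv:0712.2390.

\bibitem[FK97]{fordkleshchev}
B.~Ford and A.~S. Kleshchev.
\newblock A proof of the Mullineux conjecture.
\newblock {\em Math. Z.}, 226:267--308, 1997.

\bibitem[Hem24]{hemmer}
D.~J. Hemmer.
\newblock Generating functions for fixed points of the Mullineux map.
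\newblock arXiv:2402.03643, 2024.

\bibitem[Mul79]{mullineux}
G.~Mullineux.
\newblock Bijections of $p$-regular partitions and $p$-modular irreducibles of the symmetric groups.
\newblock {\em J. London Math. Soc. (2)}, 20:60--66, 1979.

\bibitem[Tur25]{turek}
P.~Turek.
\newblock Mullineux map: $d$-balanced partitions and $d$-runner matrices.
\newblock arXiv:2504.03864, 2025.

\end{thebibliography}

\end{document}
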